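\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\def\B{\mathcal{B}}
\def\E{\mathcal{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\dist{\operatorname{dist}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\area{\operatorname{area}}
\begin{document}
\title{Lebesgue measure of escaping sets and transience of Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the escaping set of a function $f$ in the Eremenko--Lyubich class has positive measure if and only if the Markov chain $r\mapsto|f(re^{it})|$, with $t$ chosen uniformly at random, tends to infinity with positive probability. There is no hypothesis on the growth of $f$, and a version of the result holds for all transcendental entire functions. Birth and death chains are realized by functions of finite order. The method is applied to Poincar\'e functions and to the Weierstra{\ss} $\sigma$-function.
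\end{abstract}

\section{Introduction and results}\label{intro}
Let $f$ be a transcendental entire function with iterates $f^n$. We write $F(f)$ for the \emph{Fatou set}, the largest open set on which the iterates are normal, $J(f)=\C\setminus F(f)$ for the \emph{Julia set}, and
\[
I(f)=\{z\in\C\colon f^n(z)\to\infty\}
\]
for the \emph{escaping set}. Background can be found in \cite{Bergweiler1993,BR}. Let $S(f)$ be the closure of the set of critical and finite asymptotic values. The functions for which $S(f)$ is bounded form the \emph{Eremenko--Lyubich class} $\B$. They satisfy $I(f)\subset J(f)$ by \cite[Theorem~1]{EL}.

The question when $I(f)$ has positive area goes back to McMullen \cite{McMullen}, who showed that this is the case in the sine family. Eremenko and Lyubich \cite[Theorem~7]{EL} proved that $\area I(f)=0$ if $f\in\B$ is bounded on a set of positive lower logarithmic density. Aspenberg and Bergweiler \cite{AB} obtained positive area for functions in $\B$ that grow only slightly faster than the Denjoy--Carleman--Ahlfors theorem requires. Cui \cite{Cui} gave a criterion for zero area which shows that their growth condition is essentially sharp. Criteria for positive area which apply outside $\B$ are due to Sixsmith \cite{Sixsmith}, Bergweiler and Chyzhykov \cite{BC} and Bergweiler \cite{Bergweiler2018}. Examples with zero area exist for every positive order \cite{BCui}. See \cite[Section~9.2]{BR} for a survey.

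Each of these criteria is sufficient for one of the two alternatives, and a gap remains even for functions of finite order in $\B$. We give a condition which is necessary and sufficient in all of $\B$. It involves only the distribution of $|f|$ on circles around the origin.

Let $t_0,t_1,\dots$ be independent and uniformly distributed in $[0,2\pi]$. Starting from $r_0\geq0$, define the \emph{radial chain} of $f$ by
\begin{equation}\label{chain}
r_{n+1}=|f(r_ne^{it_n})| .
\end{equation}
This is a Markov chain on $[0,\infty)$ with transition operator
\[
Pu(r)=\frac1{2\pi}\int_0^{2\pi}u\bigl(|f(re^{it})|\bigr)\,dt .
\]
We denote by $D(a,r)$ the open disk with center $a$ and radius $r$. A function $f\in\B$ is \emph{hyperbolic} if the forward orbit of $S(f)$ is relatively compact in $F(f)$.

\begin{theorem}\label{t1}
Let $f\in\B$ and let $R>0$ satisfy $S(f)\cup\{f(0)\}\subset D(0,R)$. The following are equivalent.
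\begin{itemize}
\item[\rm(a)] $\area I(f)>0$.
\item[\rm(b)] For some $r_0>0$, the radial chain tends to $\infty$ with positive probability.
\item[\rm(c)] There is a bounded Borel function $u\colon[0,\infty)\to[0,\infty)$, vanishing on $[0,R)$ but not identically, such that $Pu(r)\geq u(r)$ for $r\geq R$.
\item[\rm(d)] There is no Borel function $v\colon[0,\infty)\to[0,\infty)$ such that $v(r)\to\infty$ as $r\to\infty$ and $Pv(r)\leq v(r)$ for $r\geq R$.
\end{itemize}
If $f$ is hyperbolic, these conditions are also equivalent to $\area J(f)>0$.
\end{theorem}

Thus positive area and zero area can each be certified by an inequality for means over circles, in which no iteration occurs.

For $f(z)=e^z$ we have $r_{n+1}\leq1$ with probability at least $1/2$ in every step, so $\area I(f)=0$. For $f(z)=\sin z$ we have $r_{n+1}\geq r_n^2$ except with probability $\O((\log r_n)/r_n)$, so $\area I(f)>0$. Next, let $M(r)=M(r,f)=\max_{|z|=r}|f(z)|$, with iterates $M^n$. Suppose that $f\in\B$ and that the set of $t$ with $|f(re^{it})|<R$ has measure at least $\theta(r)$ for large $r$, where $\theta$ is decreasing and $\sum_n\theta(M^n(r))=\infty$ for all large $r$. Since $r_n\leq M^n(r_0)$, the conditional Borel--Cantelli lemma shows that (b) fails. This is a form of Cui's criterion for functions of arbitrary order.

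Theorem~\ref{t1} comes from a result about all transcendental entire functions. For a sequence $a=(a_n)_{n\geq1}$ in $\C$ we define the \emph{perturbed iterates}
\[
f_a^0(z)=z,\qquad f_a^n(z)=e^{a_n}f\bigl(f_a^{n-1}(z)\bigr).
\]
We say that $f$ has an \emph{$(s,\varepsilon)$-branch} at $z$ if $zf(z)\neq0$ and there is a holomorphic map $\psi\colon D(0,s)\to D(0,\varepsilon)$ with
\begin{equation}\label{branch}
\psi(0)=0\quad\text{and}\quad f\bigl(ze^{\psi(u)}\bigr)=f(z)e^u .
\end{equation}
Let $\Lambda(z)$ be the supremum of all $s$ for which $f$ has an $(s,1)$-branch at $z$, with $\Lambda(z)=0$ if there is none. This measures the expansion of $f$ in logarithmic coordinates. In particular, $|zf'(z)/f(z)|\geq\Lambda(z)$.

A Borel set $\E$ of complex sequences is called \emph{asymptotic} if, together with $(z_n)_{n\geq0}$, it contains every sequence $(w_n)_{n\geq0}$ with $w_n=(1+o(1))z_n$ as $n\to\infty$. The set of sequences tending to $\infty$ is an example.

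\begin{theorem}\label{t2}
Let $f$ be a transcendental entire function, let $\E$ be an asymptotic set, and put
\[
X(a)=\bigl\{z\colon (f_a^n(z))_{n\geq0}\in\E\ \text{and}\ \Lambda(f_a^n(z))\to\infty\bigr\}.
\]
Then $X(a)$ has positive area either for all bounded sequences $a$ or for none.

Hence, for any random bounded sequence $a$, we have $\area X(0)>0$ if and only if $\P(z\in X(a))>0$ for all $z$ in a set of positive area.
\end{theorem}

For $f\in\B$ the condition on $\Lambda$ holds along every escaping orbit, by Lemma~\ref{laB} below. So in this class the random model also determines which rates of escape occur on sets of positive area.

To prove Theorem~\ref{t2} we show that changing $a$ moves the relevant points by a quasiconformal map. This adapts an argument of Rempe \cite[Section~3]{Rempe2009}, who treated constant perturbations in the class $\B$. We then average over $a$.

One may ask whether the Markov chain can be replaced by something simpler, at least for functions of finite order. The next result shows that very general chains occur. Put
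\[
\log^*x=\min\{k\geq0\colon x\leq\exp^k(1)\},\qquad \log^*\infty=\infty .
\]
Given numbers $p_k\in(0,1)$, the \emph{birth and death chain} $(Z_n)$ starts at $0$, moves from $0$ to $1$, and moves from $k\geq1$ to $k+1$ or $k-1$ with probabilities $p_k$ and $1-p_k$.

\begin{theorem}\label{t3}
Let $\delta>0$ and $\delta\leq p_k\leq1-\delta$ for all $k$. Then there is a function $f\in\B$ of finite order with the following property. Let $\mathcal T$ be a Borel set of real sequences tending to $\infty$ which is invariant under bounded perturbations and under adding or deleting initial terms. Then
\[
\area\{z\colon(\log^*|f^n(z)|)_{n\geq0}\in\mathcal T\}>0
\quad\Longleftrightarrow\quad \P\bigl((Z_n)_{n\geq0}\in\mathcal T\bigr)>0 .
\]
\end{theorem}

If $p_k=1/2+c/k$ for large $k$, then $\area I(f)>0$ exactly when $c>1/4$. Estimates that lose a constant factor in each step cannot detect such a threshold.

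The \emph{fast escaping set} $A(f)$ of \cite{BH} consists of the points whose orbit is \emph{fast}. Here a sequence $(z_n)$ is called fast if there is $L$ with $|z_n|\geq M^{n-L}(R_0)$ for all large $n$, where $R_0$ is any number such that $M(r)>r$ for $r\geq R_0$. Constant $p_k$ in Theorem~\ref{t3} give the following.

\begin{corollary}\label{c1}
For every $\gamma\in(0,1)$ there is $f\in\B$ of finite order such that $\area I(f)>0$ and $\log^*|f^n(z)|\sim\gamma n$ for almost every $z\in I(f)$. For this function, $\area A(f)=0$.
\end{corollary}

We now turn to the two families studied in \cite{Bergweiler2018}. Let $p$ be a polynomial of degree $d\geq2$ with a repelling fixed point of multiplier $\lambda$. A \emph{Poincar\'e function} at this point is an entire function $f$ which maps $0$ to it and satisfies $f'(0)\neq0$ and $f(\lambda z)=p(f(z))$. It has order $\log d/\log|\lambda|$, and it belongs to $\B$ if $J(p)$ is connected \cite[Proposition~4.2]{MP}. Let
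\[
G(z)=\lim_{n\to\infty}d^{-n}\log^+|p^n(z)|
\]
be the Green function, whose zero set is the filled Julia set $K(p)$.

Suppose that $J(p)$ is connected. Bergweiler \cite[Theorems~1.5 and~1.6]{Bergweiler2018} showed that $\area I(f)>0$ if $p$ is semihyperbolic without attracting cycles, and that $\area I(f)=0$ if $\area K(p)>0$. We settle all remaining cases.

\begin{theorem}\label{t4}
Let $f$ be a Poincar\'e function of a polynomial $p$ with connected Julia set. Then $\area I(f)>0$ if and only if
\begin{equation}\label{green}
\int_\C\log^*\frac1{G(z)}\,dx\,dy<\infty .
\end{equation}
In this case almost every point of $I(f)$ lies in $A(f)$.
\end{theorem}

Condition \eqref{green} implies that $\area K(p)=0$, but the converse is false.

\begin{corollary}\label{c2}
For all $c$ in a dense $G_\delta$ subset of the boundary of the Mandelbrot set, $\area K(z^2+c)=0$ and yet $\area I(f)=0$ for every Poincar\'e function $f$ of $z^2+c$.
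\end{corollary}

Finally, let $\sigma$ be the Weierstra{\ss} $\sigma$-function of the lattice $\Omega=\Z+\tau\Z$, where $\im\tau>0$. Put $\zeta=\sigma'/\sigma$ and $\eta_1=2\zeta(1/2)$. By \cite[Theorem~1.7]{Bergweiler2018}, the set $A(\sigma)\cap J(\sigma)$ has positive area if
\begin{equation}\label{sig}
\left|\eta_1-\frac{\pi}{\im\tau}\right|\leq\frac{\pi}{\im\tau}.
\end{equation}
A variant of our method, with small perturbations, gives the converse.

\begin{theorem}\label{t5}
If \eqref{sig} fails, then $\area A(\sigma)=0$.
\end{theorem}

It is suggested in \cite{Bergweiler2018} that even $\area I(\sigma)=0$ in this case. We do not prove this stronger statement; see Remark~\ref{rem2}.

\section{Proofs of Theorems \ref{t1} and \ref{t2}}\label{sec2}
We use the following form of the $\lambda$-lemma, due to S{\l}odkowski \cite{Slodkowski}.

\begin{lemma}\label{laS}
Let $X\subset\C$ and let $h_s\colon X\to\C$, $|s|<2$, be injective maps such that $h_0$ is the identity and $s\mapsto h_s(z)$ is holomorphic for each $z\in X$. Then each $h_s$ extends to a quasiconformal homeomorphism of $\C$.
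\end{lemma}

Recall that quasiconformal maps and their inverses preserve null sets. Differentiating \eqref{branch} shows that $f'$ does not vanish at the points $ze^{\psi(u)}$. In particular, a branch at $z$ is unique if it exists.

\begin{proposition}\label{prop}
Let $\varepsilon_n>0$ for $n\geq0$, and let $a$, $b$ be sequences with $|a_n-b_n|\leq\varepsilon_n$. Let $X$ be a set of points $z$ such that, for every $n\geq0$, the function $f$ has a $(10\varepsilon_{n+1},\varepsilon_n)$-branch $\psi_n$ at $z_n=f_a^n(z)$. Then there is a quasiconformal map $h\colon\C\to\C$ such that for $z\in X$ and $n\geq0$ we have
\[
f_b^n(h(z))=z_ne^{u_n},\quad\text{where}\quad |u_n|\leq\varepsilon_n\quad\text{and}\quad u_n=\psi_n(u_{n+1}+a_{n+1}-b_{n+1}).
\]
\end{proposition}

\begin{proof}
For $|s|<2$ put $c_n=s(b_n-a_n)$, so that $|c_n|<2\varepsilon_n$. Fix $z\in X$ and consider the equations
\begin{equation}\label{fix}
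u_n=\psi_n(u_{n+1}-c_{n+1}),\qquad n\geq0,
\end{equation}
for sequences with $\|u\|:=\sup_n|u_n|/\varepsilon_n\leq1$. The argument of $\psi_n$ has modulus less than $3\varepsilon_{n+1}$. There the Schwarz--Pick lemma gives $|\psi_n'|\leq\varepsilon_n/(9\varepsilon_{n+1})$. So the right side of \eqref{fix} defines a contraction of the unit ball of $\|\cdot\|$ into itself. Its fixed point $(u_n(s))$ is holomorphic in $s$, being the uniform limit of the iterates of $0$, and it vanishes for $s=0$. By \eqref{branch},
\[
e^{a_{n+1}+c_{n+1}}f(z_ne^{u_n})=z_{n+1}e^{u_{n+1}} .
\]
With $h_s(z)=ze^{u_0(s)}$ we thus have $f_{a+c}^n(h_s(z))=z_ne^{u_n}$ for all $n$.

We show that $h_s$ is injective. Suppose that $h_s(z)=h_s(\tilde z)$, and mark the objects belonging to $\tilde z$ with a tilde. Then $z_ne^{u_n}=\tilde z_ne^{\tilde u_n}$ for all $n$. Thus $\tilde z_n=z_ne^{\delta_n}$, where $\delta_n=u_n-\tilde u_n$ and $|\delta_n|\leq2\varepsilon_n$. The functions
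\[
v\mapsto\psi_n(u_{n+1}-c_{n+1}+v)\quad\text{and}\quad v\mapsto\delta_n+\tilde\psi_n(\tilde u_{n+1}-c_{n+1}+v)
\]
are holomorphic for $|v|<7\varepsilon_{n+1}$. Both are solutions $\phi$ of
\[
f\bigl(z_ne^{\phi(v)}\bigr)=f(z_ne^{u_n})e^v,\qquad\phi(0)=u_n .
\]
Since $f'(z_ne^{u_n})\neq0$, they coincide. Taking $v=c_{n+1}-\tilde u_{n+1}$ we obtain $\delta_n=\psi_n(\delta_{n+1})$. Schwarz's lemma now gives $\|\delta\|\leq\|\delta\|/10$. Hence $\delta_0=0$ and $z=\tilde z$.

By Lemma~\ref{laS}, we can take for $h$ an extension of $h_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $\Lambda(z)>0$ and let $\psi\colon D(0,\Lambda(z))\to D(0,1)$ be the branch at $z$. For $|v|<\Lambda(z)/2$ we have
\begin{equation}\label{lam}
|\psi(v)|\leq\frac{|v|}{\Lambda(z)}\quad\text{and}\quad\Lambda\bigl(ze^{\psi(v)}\bigr)\geq\Lambda(z)-2|v| .
\end{equation}
The first inequality is Schwarz's lemma. For the second, note that $u\mapsto\psi(v+u)-\psi(v)$ is a branch at $ze^{\psi(v)}$ of modulus at most $(2|v|+|u|)/\Lambda(z)$. In particular $\Lambda$ is lower semicontinuous, and $\{(a,z)\colon z\in X(a)\}$ is a Borel set.

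Let $a$ and $b$ be bounded, choose $K\geq1$ with $|a_n-b_n|\leq K$, and suppose that $\area X(a)>0$. There are $N$ and a set $X'\subset X(a)$ of positive area such that $\Lambda(f_a^n(z))>10K$ for $z\in X'$ and $n\geq N$. The set $Y=f_a^N(X')$ has positive area. We apply Proposition~\ref{prop} to $Y$ and the sequences $(a_{N+n})$ and $(b_{N+n})$, with $\varepsilon_n=K$. Then $h(Y)$ has positive area.

If $z\in X'$ and $z_n=f_a^n(z)$, then the orbit of $h(z_N)$ under the maps $e^{b_n}f$, $n>N$, has the form $(z_ne^{u_n})_{n\geq N}$. By \eqref{lam},
\[
|u_n|\leq\frac{2K}{\Lambda(z_n)}\to0\quad\text{and}\quad\Lambda(z_ne^{u_n})\geq\Lambda(z_n)-4K\to\infty .
\]
Therefore $(f_b^N)^{-1}(h(Y))\subset X(b)$. This preimage has positive area, since the non-constant entire function $f_b^N$ omits at most one value.

The last assertion of the theorem follows from Fubini's theorem.
\end{proof}

\begin{remark}\label{local}
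That $f$ is entire was used only to take the preimage of $h(Y)$. Suppose that $\E$ is invariant under adding or deleting initial terms. Then we can apply the proposition with $(b_n)$ in place of $(b_{N+n})$ and obtain $h(Y)\subset X(b)$ directly. For such $\E$, Theorem~\ref{t2} therefore holds for any non-constant holomorphic function on a domain in $\C$. Here the branches and the orbits are required to stay in the domain.
\end{remark}

\begin{lemma}\label{laB}
Let $f$ and $R$ be as in Theorem~\ref{t1}. If $|f(z)|>R$, then
\[
\Lambda(z)\geq\frac1{30}\log\frac{|f(z)|}R .
\]
\end{lemma}

\begin{proof}
Put $t=\log(|f(z)|/R)$. By \cite[Section~2 and Lemma~1]{EL}, there is a solution $\psi$ of \eqref{branch} in the half-plane $\re u>-t$, and $|\psi'(u)|\leq4\pi/(t+\re u)$. For $|u|<t/30$ this gives $|\psi'(u)|\leq8\pi/t$ and thus $|\psi(u)|<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
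Write $\P_r$ for the law of the radial chain with $r_0=r$, and put $q(r)=\P_r(r_n\to\infty)$.

We first show that (a) and (b) are equivalent. Let $a_n=it_n$, with $t_n$ as in \eqref{chain}. Given $t_0,\dots,t_{n-1}$, the argument of $f_a^n(re^{it_0})$ is uniformly distributed. So the moduli of these points have the law $\P_r$, and
\[
\int_\C\P\bigl(f_a^n(z)\to\infty\bigr)\,dx\,dy=2\pi\int_0^\infty q(r)\,r\,dr .
\]
By Theorem~\ref{t2} and Lemma~\ref{laB}, (a) holds if and only if $q>0$ on a set of positive measure.

For $r>0$ the real analytic function $t\mapsto|f(re^{it})|^2$ is not constant, since otherwise reflection in the circle $|z|=r$ would show that $f$ is a polynomial. So the law of $r_1$ under $\P_r$ is absolutely continuous. Since $q=Pq$, it follows that if $q=0$ almost everywhere, then $q(r)=0$ for all $r>0$. This proves the equivalence.

Next we show that
\begin{equation}\label{dich}
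\text{almost surely, either $r_n\to\infty$ or $r_n<R$ for infinitely many $n$.}
\end{equation}
Choose $R'<R$ with $S(f)\cup\{f(0)\}\subset D(0,R')$. The components of $\{z\colon|f(z)|>R'\}$ are simply connected and omit $0$, so they contain no circle around $0$. Thus $\P_r(r_1<R)>0$ for all $r\geq0$. This probability is lower semicontinuous in $r$ and hence bounded away from $0$ on compact sets. Now \eqref{dich} follows from the conditional Borel--Cantelli lemma.

Let $T$ be the first time $n\geq0$ with $r_n<R$. If (b) holds, then $u(r)=\P_r(T=\infty)$ does not vanish identically, and it has the other properties in (c) by the Markov property. Conversely, let $u$ be as in (c) and let $u(r_0)>0$. Then $u(r_n)$ is a bounded submartingale, so it has a positive limit with positive probability. On this event $r_n\geq R$ for large $n$, and \eqref{dich} gives (b).

Suppose that a function $v$ as in (d) exists. Then $v(r_{\min(n,T)})$ is a non-negative supermartingale and thus almost surely bounded. Hence $\P_r(T=\infty,\ r_n\to\infty)=0$ for all $r$. By the Markov property, (b) fails.

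Conversely, suppose that (b) fails. By \eqref{dich}, the functions $w_m(r)=\P_r(T>m)$ decrease to $0$ as $m\to\infty$. They are upper semicontinuous, so the convergence is locally uniform by Dini's theorem. For $N>R$ put
\[
v_N(r)=\P_r(r_n\geq N\text{ for some }n<T).
\]
Then $v_N=1$ on $[N,\infty)$ and $Pv_N\leq v_N$ on $[R,\infty)$. If $N>M^n(k)$ for all $n\leq m$, then $v_N\leq w_m$ on $[0,k]$. We can therefore choose $N_k$ with $v_{N_k}\leq2^{-k}$ on $[0,k]$. The function $v=\sum_kv_{N_k}$ shows that (d) fails.

Finally, if $f$ is hyperbolic, then $J(f)\setminus I(f)$ has zero area by the following standard argument; compare \cite{Stallard}. The orbit of a point $z$ in this set accumulates at some $w\in J(f)$. A small disk around $w$ can be pulled back univalently along the orbit, and the preimages of any smaller concentric disk shrink to $z$. As $F(f)$ is open and dense, Koebe's distortion theorem shows that $z$ is not a density point of $J(f)$.
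\end{proof}

\section{Proof of Theorem \ref{t3}}\label{sec3}
We first construct a model function. Its tract is a channel with side chambers attached. Points in the channel will move up one level, and points in the chambers will move down one level.

Given numbers $p(j)\in[\delta,1-\delta]$ for $j\geq0$, consider the open rectangles
\[
R_j=(j,j+1)\times(-\pi p(j),\pi p(j)),\qquad Q_j=(j,j+1)\times(\pi p(j),\pi),
\]
and the mirror image $Q_j'$ of $Q_j$ in the real axis. Let $\H$ be the right half-plane.

\begin{lemma}\label{laT}
There are constants $C,j_0\geq1$, depending only on $\delta$, with the following property. Let $j_1\geq j_0$ and $1\leq t_j\leq j$ for $j\geq j_1$. Then there are a domain $T\subset\{w\in\H\colon|\im w|<\pi\}$ with connected boundary and a conformal map $F\colon T\to\H$ such that $T$ contains $(0,\infty)$, all $R_j$, and $Q_j$ and $Q_j'$ for $j\geq j_1$, and such that
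\begin{itemize}
\item[\rm(i)] $|F(w)|\leq e^{C(\re w+30)}$ for $w\in T$;
\item[\rm(ii)] $e^{x/7}\leq F(x)\leq e^{Cx}$ for real $x\geq j_0$;
\item[\rm(iii)] $\re F=t_j$ at the centers of $Q_j$ and $Q_j'$, for $j\geq j_1$;
\item[\rm(iv)] if $w$ lies in one of these rectangles, with center $w_0$, and its distance from the boundary of the rectangle is at least $\eta\in(0,1/2]$, then $\eta^C\leq\re F(w)/\re F(w_0)\leq\eta^{-C}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $s=(s_j)_{j\geq j_1}$ with $s_j\in[0,1]$. Start with the interior of $\bigcup_j\overline{R_j}$. For each $j$ with $s_j>0$, add $Q_j$, the open segment of length $s_j$ in the middle of the common side of $R_j$ and $Q_j$, and their mirror images. We call this segment the gate of $Q_j$. The result is a simply connected domain $T_s$ with connected boundary. Let $F=F_s\colon T_s\to\H$ be conformal with $F(1)=1$ and $F'(1)>0$. By symmetry, $F$ maps $(0,\infty)$ onto itself.

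For $x\geq1$ the quantity $F'(x)/F(x)$ is the hyperbolic density of $T_s$ at $x$, and $\min(1,\pi\delta)\leq\dist(x,\partial T_s)\leq\pi$. By Koebe's theorem, $1/(2\pi)\leq F'(x)/F(x)\leq C$. This gives (ii), as well as $F(x)\leq e^{C(x-1)}$ for $x\geq1$.

The vertical crosscuts of $T_s$ have length at most $2\pi$, and $30/(2\pi)>4$. So the Ahlfors distortion theorem \cite[Section~IV.4]{Nevanlinna} gives $|F|\leq F(m+30)$ on the vertical crosscut through an integer $m\geq1$. The same bound then holds to the left of this crosscut, and (i) follows. Property (iv) is Harnack's inequality, applied along a chain of $\O(\log(1/\eta))$ disks. All of this is uniform in $s$.

It remains to choose $s$ so that (iii) holds. Let $U_j(s)$ be the value of $\re F_s$ at the center of $Q_j$, with $U_j(s)=0$ if $s_j=0$. The function $U_j$ is continuous in the product topology. Where $s_j>0$, this follows from Carath\'eodory's kernel theorem. Where $s_j=0$, it follows from (i), because $\re F_s$ vanishes on $\partial Q_j$ outside the closed gate and the harmonic measure of the gate tends to $0$ with $s_j$.

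If $s_j=1$, then $(j,j+1)\times(-\pi,\pi)\subset T_s$. Harnack's inequality and (ii) then give $U_j(s)\geq j\geq t_j$, provided $j_0$ is large.

Now replace each $s_j$ by the point of $[0,1]$ nearest to $s_j+t_j-U_j(s)$. This is a continuous self-map of the Hilbert cube, so it has a fixed point $s$. If $U_j(s)<t_j$, then $s_j=1$, and if $U_j(s)>t_j$, then $s_j=0$. Both cases contradict what we have shown. Thus $U_j(s)=t_j$ for all $j\geq j_1$.
\end{proof}

The next lemma combines a theorem of Bishop \cite[Theorem~1.1]{Bishop} with one of Rempe \cite[Theorem~1.1 and Section~3]{Rempe2009}. Rempe proves his theorem for the class $\B_{\log}$, which covers model functions; we apply it in both directions. Put $J_R(g)=\{z\colon|g^n(z)|\geq R\text{ for all }n\geq1\}$.

\begin{lemma}\label{laM}
Let $U\subset\{z\colon|z|>1\}$ be an unbounded domain with connected boundary. Let $\chi\colon U\to\H$ be a conformal map such that $\chi(z)\to\infty$ implies $z\to\infty$, and put $g=\exp\circ\chi$. Then there are $f\in\B$ and a quasiconformal map $\varphi\colon\C\to\C$ such that $f\circ\varphi=g$ where $\re\chi>2$, while $f\circ\varphi$ is bounded elsewhere. Moreover, there are $R>0$ and quasiconformal maps $\theta_1,\theta_2\colon\C\to\C$ such that $\theta_1\circ g=f\circ\theta_1$ on $J_R(g)$ and $\theta_2\circ f=g\circ\theta_2$ on $J_R(f)$.
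\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t3}]
Let $C$ be as in Lemma~\ref{laT}. For a large number $\alpha_0$ put
\[
\beta_0=\alpha_0^4,\qquad\alpha_{k+1}=e^{\alpha_k/8},\qquad\beta_{k+1}=e^{2C\beta_k},\qquad W_k=[\alpha_k,\beta_k].
\]
By induction, $\beta_k\geq\alpha_k^4$ and $\alpha_{k+1}\geq32C\beta_k$. Since $\alpha_k\leq\exp^k(\alpha_0)\leq\beta_k$, it follows that
\begin{equation}\label{level}
\log^*\xi=k+\O(1)\quad\text{for }\xi\in W_k .
\end{equation}
If $k\geq1$ and $\alpha_k-1\leq j<\alpha_{k+1}-1$, put $p(j)=p_k$ and $t_j=\alpha_{k-1}^2$. Put $j_1=\lceil\alpha_1-1\rceil$ and $p(j)=1/2$ for $j<j_1$. Lemma~\ref{laT} yields $T$ and $F$, and we define $g$ on $U=\exp(T)$ by $g(e^w)=\exp F(w)$.

Let $f$ be given by Lemma~\ref{laM}. Quasiconformal maps are H\"older continuous at $\infty$. So (i) implies that $f$ has finite order, and the maps $\theta_1$ and $\theta_2$ change $\log^*|z|$ by a bounded amount. Every escaping orbit of $f$ or $g$ eventually enters $J_R(f)$ or $J_R(g)$. It therefore suffices to prove the asserted equivalence for $g$.

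Let $a_n$ be independent and uniformly distributed in $[0,1]\times[-\pi,\pi]$, and put $z_n=g_a^n(z_0)$. The estimate of Lemma~\ref{laB} holds for $g$, with $R=1$, because Koebe's theorem gives $|(F^{-1})'(w)|\leq4\pi/\re w$. By Remark~\ref{local} we must show the following: $(\log^*|z_n|)\in\mathcal T$ has positive probability for a set of $z_0$ of positive area if and only if $\P((Z_n)\in\mathcal T)>0$.

Write $z_n=e^{w_n}$ with $|\im w_n|\leq\pi$, and put $\xi_n=\re F(w_n)$. Given the past, $w_{n+1}$ is uniformly distributed in $[\xi_n,\xi_n+1]\times[-\pi,\pi]$. Suppose that $\xi_n\in W_k$ with $k\geq1$. Then $w_{n+1}$ lies in some $R_j$ with probability exactly $p_k$, and in some $Q_j$ or $Q_j'$ with probability $1-p_k$.

Put $\eta_k=\alpha_{k-1}^{-1/C}$. Call the step \emph{regular} if $w_{n+1}$ has distance at least $\eta_k$ from the boundary of its rectangle. An irregular step has probability at most $3\eta_k$. By (ii), (iii) and (iv), a regular step into $Q_j$ or $Q_j'$ gives
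\[
\xi_{n+1}\in[\alpha_{k-1},\alpha_{k-1}^3]\subset W_{k-1},
\]
while a regular step into $R_j$ gives
\[
\xi_{n+1}\in\bigl[\alpha_{k-1}^{-1}e^{(\alpha_k-1)/7},\ \alpha_{k-1}e^{C(\beta_k+2)}\bigr]\subset W_{k+1}.
\]
The first of these estimates also shows that, for any $\xi_n\geq\alpha_1$, we have $\xi_{n+1}\in\bigcup_kW_k$ with probability at least $\delta/2$.

A \emph{run} starts at a time when $\xi_n\in W_k$ for some $k\geq1$. It ends when an irregular step occurs or $W_0$ is reached. Condition on the past at the start of a run. Let $\mu$ be the law of the sequence of indices of the intervals visited, restricted to the event that the run has no irregular step. Let $\nu_k$ be the law of the birth and death chain started at $k$ and stopped at $0$. Multiplying the conditional probabilities of the steps gives
\begin{equation}\label{compare}
D\,\nu_k\leq\mu\leq\nu_k,\qquad\text{where}\quad D=\prod_i\Bigl(1-\frac{3\eta_{Z_i}}\delta\Bigr)
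\end{equation}
and the product extends over the times before $0$ is reached.

From $m\geq1$ the chain goes straight down to $0$ with probability at least $\delta^m$. So the expected number of visits to $m$ under $\nu_k$ is at most $\delta^{-m}$. For large $\alpha_0$ we obtain
\[
\int\sum_i\frac{3\eta_{Z_i}}\delta\,d\nu_k\leq\sum_{m=1}^\infty\frac{3\eta_m}{\delta^{m+1}}\leq\frac12 .
\]
Hence $D>0$ almost surely, and $\mu$ has mass at least $1/2$.

Suppose that $\P((Z_n)\in\mathcal T)>0$. Considering the last visit to $0$, we see that $\nu_1$ gives positive mass to the paths in $\mathcal T$ that avoid $0$. By \eqref{compare} and \eqref{level}, $(\log^*|z_n|)\in\mathcal T$ with positive probability whenever $\xi_0\in W_1$. This condition holds on a set of $z_0$ of positive area.

Suppose now that $\P((Z_n)\in\mathcal T)=0$. Then $\nu_k(\mathcal T)=0$ for all $k$. Start a new run as soon as possible after each completed one. On the event $z_n\to\infty$ this is almost surely always possible. Each run has no irregular step with conditional probability at least $1/2$. So if there are infinitely many runs, then almost surely infinitely many of them end in $W_0$, which excludes $z_n\to\infty$. Thus, almost surely on the event $z_n\to\infty$, some run never ends. By \eqref{compare} and \eqref{level}, almost surely $(\log^*|z_n|)\notin\mathcal T$.
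\end{proof}

Here and in the next section we need \cite[Lemma~2.1]{Bergweiler2018}.

\begin{lemma}\label{laE}
Put $E_\alpha(x)=\exp(x^\alpha)$ and let $0<\alpha<\beta$. If $x$ is sufficiently large, then $E_\alpha^k(x)\geq E_\beta^{k-2}(x)$ for all $k\geq4$.
\end{lemma}

\begin{proof}[Proof of Corollary~\ref{c1}]
Take $p_k=(1+\gamma)/2$. Then $Z_n\sim\gamma n$ almost surely, and Theorem~\ref{t3} gives the first two claims. Functions in $\B$ have lower order at least $1/2$, so $M(r)\geq E_{1/3}(r)$ for large $r$. By Lemma~\ref{laE}, points of $A(f)$ satisfy $\log^*|f^n(z)|\geq n-\O(1)$. Hence $\area A(f)=0$.
\end{proof}

\section{Proof of Theorem \ref{t4}}\label{sec4}
\begin{proof}[Proof of Theorem~\ref{t4}]
Let $\rho=\log d/\log|\lambda|$ and $U=\{z\colon r\leq|z|<|\lambda|r\}$. We take $r$ so small that $f$ is univalent in $D(0,2|\lambda|r)$ and the image of this disk does not contain $J(p)$. As $J(p)$ is connected and contains $f(0)$, it meets the interior $W$ of $f(U)$.

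Let $a_n$ be independent and uniformly distributed in $[0,\log|\lambda|]\times[0,2\pi]$. For $z_0$ with $f(z_0)\neq0$ put $z_n=f_a^n(z_0)$. For $n\geq1$ write $z_n=\lambda^{k_n}u_n$ with $k_n\in\Z$ and $u_n\in U$.

Given the past, $z_n$ is uniformly distributed with respect to $dx\,dy/|z|^2$ on an annulus which is a fundamental domain for $z\mapsto\lambda z$. Hence the $u_n$ are independent and distributed according to the normalization of this measure on $U$. So the variables
\[
Y_n=\frac1{G(f(u_n))}\in(0,\infty]
\]
are independent copies of one variable $Y$. We have $G(f(\lambda z))=d\,G(f(z))$ and $G(z)=\log^+|z|+\O(1)$. Consequently there is a constant $C$ with
\begin{equation}\label{rec}
\frac{|z_n|^\rho}{CY_n}-C\leq\log^+|z_{n+1}|\leq\frac{C|z_n|^\rho}{Y_n}+C .
\end{equation}

The expectation of $\log^*Y$ is
\begin{equation}\label{sum}
\sum_{k=0}^\infty\P\bigl(Y>\exp^k(1)\bigr).
\end{equation}
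It is finite if and only if $\log^*(1/G)$ is integrable over $W$. This in turn is equivalent to \eqref{green}. Indeed, $p^N(W)$ is a neighborhood of $J(p)$ for large $N$ \cite[Corollary~14.2]{Milnor}, and integrability passes from $W$ to $p^N(W)$ because $G\circ p^N\geq G$. Integrability near $J(p)$ forces $K(p)$ to have empty interior. The integrand is then bounded outside $p^N(W)$, and it vanishes near $\infty$.

Suppose that \eqref{sum} diverges. Its terms decrease, so the Borel--Cantelli lemma shows that almost surely $Y_n>\exp^{3n}(1)$ for infinitely many $n$. Since $f$ has finite order, $|z_n|^\rho\leq\exp^{3n}(1)$ for large $n$. By \eqref{rec}, almost surely $|z_{n+1}|\leq e^{2C}$ infinitely often. Theorem~\ref{t2} and Lemma~\ref{laB} give $\area I(f)=0$.

Suppose that \eqref{sum} converges. For large $s_0$ put $s_{n+1}=\exp(s_n^{\rho/3})$. Lemma~\ref{laE}, with $\beta=\rho+1$, shows that $(s_n)$ is fast and that $s_n^{\rho/2}\geq\exp^{n-2}(s_0)$ for $n\geq3$. Thus
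\[
\varepsilon(s_0):=\sum_{n=0}^\infty\P\bigl(Y>s_n^{\rho/2}\bigr)\to0\quad\text{as }s_0\to\infty .
\]
Let $m\geq1$ be the first time with $|f(z_{m-1})|\geq s_0$. On the event $m<\infty$ we have $|z_m|\geq s_0$. With conditional probability at least $1-\varepsilon(s_0)$ we then have $Y_{m+n}\leq s_n^{\rho/2}$ for all $n\geq0$. In this case \eqref{rec} gives $|z_{m+n}|\geq s_n$ for all $n\geq0$.

It follows that $(z_n)$ is fast with positive probability if $|f(z_0)|$ is large. Letting $s_0\to\infty$, we also see that with probability zero $(z_n)$ tends to $\infty$ without being fast. Both properties define asymptotic sets. By Theorem~\ref{t2} and Lemma~\ref{laB}, $\area A(f)>0$ and $\area(I(f)\setminus A(f))=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c2}]
The Green function of $z^2+c$ is continuous in $(c,z)$, and $\log^*$ is lower semicontinuous. By Fatou's lemma, the integral in \eqref{green} is lower semicontinuous in $c$. It is infinite at parabolic parameters. On the other hand, $\area K(z^2+c)$ is upper semicontinuous in $c$ and vanishes at Misiurewicz parameters. Both kinds of parameters are dense in the boundary of the Mandelbrot set. So the integral is infinite on one dense $G_\delta$ subset of the boundary, and the area is zero on another. The claim follows from Baire's theorem and Theorem~\ref{t4}.
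\end{proof}

\section{Proof of Theorem \ref{t5}}\label{sec5}
Put $B=\pi/\im\tau$ and $\kappa=\eta_1-B$, so that $|\kappa|>B$ by hypothesis. Let
\[
V(z)=\tfrac12\bigl(B|z|^2+\re(\kappa z^2)\bigr).
\]
By the transformation laws of $\sigma$ and $\zeta$ and Legendre's relation, the functions $|\sigma(z)|e^{-V(z)}$ and $\zeta(z)-B\overline z-\kappa z$ are periodic with respect to $\Omega$. Hence $\sigma$ is bounded in an open sector $\Sigma$ with vertex $0$ where $V<0$. Moreover, there are $c,C>0$ such that $cr^2\leq\log M(r)\leq Cr^2$ for large $r$, and
\begin{equation}\label{zeta}
|\zeta(z)|\geq c|z|-\frac C{\dist(z,\Omega)},\qquad|\zeta'(z)|\leq\frac C{\dist(z,\Omega)^2}.
\end{equation}
Since $\sigma(0)=0$, Schwarz's lemma gives $M(tr)\geq tM(r)$ for $t\geq1$.

\begin{proof}[Proof of Theorem~\ref{t5}]
Fix $K\geq1$ with $cK^2\geq2C$, and a large $R_0$ with $M(r)\geq20Kr$ for $r\geq R_0$. Every point of $A(\sigma)$ has an iterate $z$ with $|\sigma^n(z)|\geq M^n(R_0)$ for all $n$. The sequence $M^{-n}(|\sigma^n(z)|)$ is non-increasing, so its limit lies in $[R,2R)$ for some $R=2^jR_0$ with $j\geq0$. Thus $M^n(R)\leq|\sigma^n(z)|\leq M^n(2R)$ from some $n=m$ on. It therefore suffices to show, for fixed $j$ and $m$, that
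\[
X=\{z\colon\alpha_n\leq|\sigma^n(z)|\leq\beta_n\text{ for all }n\geq0\}
\]
has zero area, where $\alpha_n=M^{m+n}(R)$ and $\beta_n=M^{m+n}(2R)$.

Put $\gamma_n=M^n(10\beta_0)$. We have $\alpha_1\geq10K\beta_0$ and hence $\alpha_{n+1}\geq K\gamma_n$. For $n\geq1$ this gives
\[
\log\alpha_{n+1}\geq c\alpha_n^2\geq cK^2\gamma_{n-1}^2\geq2\log\gamma_n .
\]
So $\alpha_{n+1}\geq\gamma_n^2$. Using this in the same estimate, we obtain $\log\alpha_{n+1}\geq(c/C)\gamma_{n-1}^2\log\gamma_n$ for $n\geq2$. In particular,
\begin{equation}\label{summ}
\sum_n\frac{\log\gamma_n}{\log\alpha_{n+1}}<\infty .
\end{equation}

We show first that almost all orbits in $X$ eventually stay away from the zeros and critical points. Put $\delta_n=\alpha_{n+1}^{-1/20}$ and
\[
E_n=\{w\colon\alpha_n\leq|w|\leq\beta_n,\ \min(\dist(w,\Omega),|\zeta(w)|)<\delta_n\}.
\]
By \eqref{zeta}, a large point $w$ with $|\zeta(w)|<1$ is close to a lattice point. Near such a point $\zeta$ is injective and $|\zeta'|\geq1$. Hence $\area E_n=\O(\beta_n^2\delta_n^2)$, and \eqref{summ} gives $\area E_n\leq\delta_n$ for large $n$.

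Let $H=\sigma^n$ and let $\Delta$ be the closed disk of radius $\beta_0$ around $0$. Then $H(0)=0$, $H'(0)=1$ and $|H|\leq\gamma_n$ in $D(0,10\beta_0)$. So $|H'|\leq\gamma_n$ in $\Delta$, while $\int_\Delta\log|H'|\,dx\,dy\geq0$. It follows that
\[
\area\{z\in\Delta\colon|H'(z)|<\delta_n^{1/4}\}\leq80\pi\beta_0^2\,\frac{\log\gamma_n}{\log\alpha_{n+1}} .
\]
By Jensen's formula, $H$ takes each value of modulus at least $1$ at most $\log(1+\gamma_n)$ times in $\Delta$. A change of variables, as in \cite[Section~2]{Bergweiler2018}, gives
\[
\area\{z\in\Delta\colon H(z)\in E_n,\ |H'(z)|\geq\delta_n^{1/4}\}\leq\delta_n^{1/2}\log(1+\gamma_n).
\]
Both bounds are summable. So almost every $z\in X$ satisfies $\sigma^n(z)\notin E_n$ for all large $n$.

Let $n$ be large, $\alpha_n\leq|w|\leq\beta_n$ and $w\notin E_n$. The function
\[
L(s)=\log\frac{\sigma(w+s)}{\sigma(w)},\qquad|s|<\delta_n^4,
\]
satisfies $|L'(0)|\geq\delta_n$. By \eqref{zeta}, $|L'(s)-L'(0)|=\O(\delta_n^2)$, which is at most $|L'(0)|/2$. So $L$ is univalent and its image contains $D(0,\delta_n^5/2)$. Then $\psi(u)=\log(1+L^{-1}(u)/w)$ is a $(\delta_n^5/2,\delta_n^4)$-branch of $\sigma$ at $w$. Put $\varepsilon_n=\delta_{n-1}^6=\alpha_n^{-3/10}$. Since $\alpha_{n+1}\geq\alpha_n^2$, the map $\psi$ restricts to a $(10\varepsilon_{n+1},\varepsilon_n)$-branch.

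Suppose now that $\area X>0$. Then, for some large $N$, Proposition~\ref{prop} applies to a subset of $\sigma^N(X)$ of positive area. Hence, for every sequence with $|a_n|\leq\varepsilon_n$, there is a set of points $z_N$ of positive area whose perturbed orbit $z_n=e^{a_n}\sigma(z_{n-1})$ satisfies
\begin{equation}\label{surv}
|z_n|\geq\alpha_n/2\quad\text{for all }n\geq N .
\end{equation}
Let the $a_n$ be independent and uniformly distributed in $D(0,\varepsilon_n)$. By Fubini's theorem, \eqref{surv} has positive probability for some $z_N$. We show that this is impossible.

Let $n$ be large, condition on $z_{n-1}$, and put $w=\sigma(z_{n-1})$. If $|w|<\alpha_n/4$, then \eqref{surv} fails. Otherwise, the law of $z_n$ dominates a fixed multiple of the uniform distribution on $D(w,\varepsilon_n|w|/2)$. The radius of this disk tends to $\infty$ with $n$. So a fixed proportion of it is filled by disjoint disks $D(\xi,r)$, where $\xi\in\Omega+(1+\tau)/2$ and $r$ is a small constant.

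On such a disk, \eqref{zeta} gives $\zeta(z)=(1+o(1))\zeta(\xi)$ and $|\zeta(\xi)|\to\infty$. Along the chords in the direction $i\overline{\zeta(\xi)}$, the derivative of $\arg\sigma$ is therefore $(1+o(1))|\zeta(\xi)|$. So $\sigma$ maps a fixed proportion of the disk into the middle third of $\Sigma$. If $z_n$ lies in this part, then $z_{n+1}\in\Sigma$ and thus $|z_{n+2}|<\alpha_{n+2}/2$.

Hence, in each block of three steps, \eqref{surv} fails with conditional probability bounded away from $0$. So \eqref{surv} has probability zero, a contradiction.
\end{proof}

\section{Remarks}\label{remarks}
\begin{remark}\label{rem1}
Holomorphic motions for non-autonomous iteration of transcendental functions occur in \cite{MUZ}, for a different purpose. Comparisons of a dynamical system with a random walk are well known in one-dimensional dynamics; see for example \cite{BKNS}. Such comparisons usually rest on distortion bounds and control the transition probabilities only up to constant factors. In Theorem~\ref{t1} the comparison is with the exact chain \eqref{chain}.

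Conditions of the types (c) and (d) are classical for Markov chains; see \cite{Foster,MSZ}. Tracts with side chambers were used in \cite{Rempe2014}, and the choice of openings by a topological fixed point argument appears in \cite{Brown}.
\end{remark}

\begin{remark}\label{rem2}
Suppose that \eqref{sig} fails. Under random rotations an orbit of $\sigma$ almost surely enters $\Sigma$ infinitely often. Theorem~\ref{t2} thus shows that almost every $z\in I(\sigma)$ satisfies $\liminf_{n\to\infty}\Lambda(\sigma^n(z))<\infty$. We do not know whether these points can form a set of positive area. The difficulty comes from critical points near the lines where $V=0$. Their critical values may be of moderate size, and we cannot rule out slowly escaping orbits that pass extremely close to such points again and again.
\end{remark}

\begin{remark}\label{rem3}
Some hypothesis such as hyperbolicity is needed in the last statement of Theorem~\ref{t1}, since $J(e^z)=\C$ while $\area I(e^z)=0$. For arbitrary $f\in\B$, each of the conditions (b), (c) and (d) is still sufficient for $\area J(f)>0$.
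\end{remark}

\end{document}
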